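\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{{\mathcal C}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\qp}{\mathrm{qp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vect}{\operatorname{Vec}}

\begin{document}

\title[Cayley's theorem up to Morita equivalence]{Cayley's theorem for finite quantum groups fails up to Morita equivalence}
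\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica, Bichon and Natale showed that a semisimple Hopf algebra need not be a quantum permutation algebra. We show that it need not even be categorically Morita equivalent to one, and that the least dimension in which this happens is $32$. For every prime $q$, we also construct a Morita equivalence class of semisimple Hopf algebras in each member of which the largest quantum permutation subalgebra has index divisible by $q$. For odd $q$ these examples have odd dimension.
\end{abstract}

\maketitle

\section{Introduction}

The base field $\kk$ is algebraically closed of characteristic zero. All groups are finite and all (co)modules are finite-dimensional. We write $\M^H$ for the category of right comodules over a Hopf algebra $H$.

\medbreak By Cayley's theorem, every finite group acts faithfully on a finite set. We ask how much of this survives for finite quantum groups, that is, for semisimple Hopf algebras. The question involves {\sf quantum permutation algebras}, their {\sf envelopes}, and {\sf categorical Morita equivalence}, so we begin with these notions.

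\medbreak\noindent{\sf Quantum permutation algebras.} A square matrix $(u_{ij})$ over a Hopf algebra $H$ is \emph{magic} if each row and each column consists of orthogonal idempotents with sum $1$, and
$$\textstyle \Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj},\qquad \epsilon(u_{ij})=\delta_{ij}.$$
We call $H$ a \emph{quantum permutation algebra} if the entries of some magic matrix generate it. Equivalently, $H$ is a quotient of the Hopf algebra of one of Wang's quantum permutation groups \cite{wang}.

\medbreak\noindent{\sf Envelopes.} Let $H$ be semisimple. The \emph{quantum permutation envelope} $H_{\qp}$ is the Hopf subalgebra generated by the matrix coefficients of all $H$-comodule algebra structures on the commutative algebras $\kk^n$, $n\geq 1$; compare \cite{bbn}.

\medbreak\noindent{\sf Categorical Morita equivalence.} The fusion categories \emph{Morita equivalent} to a fusion category $\C$ are, up to tensor equivalence, the categories ${}_A\C_A$ of bimodules over indecomposable semisimple algebras $A$ in $\C$ \cite{muger, ostrik}. Two semisimple Hopf algebras are \emph{Morita equivalent} if their comodule categories are. This relation preserves dimension, and each class is closed under duals, Drinfeld twists and cocycle deformations.

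\medbreak The following facts are known.

\begin{proposition}\label{known} Let $H$ be a semisimple Hopf algebra.
\begin{enumerate}
\item \cite{wang, bichon} The magic $n\times n$ matrices over $H$ are exactly the matrices of the $H$-comodule algebra structures on $\kk^n$, in the basis of primitive idempotents. Hence $H_{\qp}$ is the largest Hopf subalgebra of $H$ that is a quantum permutation algebra.
\smallskip
\item \cite{bbn} If $\dim H\leq 23$, then $H$ is a quantum permutation algebra.
\smallskip
\item \cite{bbn} One of the split abelian extensions attached to the factorization $S_4=\Z_4S_3$ is not a quantum permutation algebra. \qed
\end{enumerate}
\end{proposition}

A split abelian extension attached to a factorization of $G$ is Morita equivalent to $\kk^G$, which is a quantum permutation algebra by the classical Cayley theorem. So the work of Banica, Bichon and Natale leaves open the following weaker form of Cayley's theorem. To our knowledge it has not been decided before.

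\begin{question}\label{question}
Is every semisimple Hopf algebra Morita equivalent to a quantum permutation algebra?
\end{question}

Our first result gives a negative answer and finds the least dimension of a counterexample.

\begin{theorem}[Theorems~\ref{thm-32} and~\ref{thm-small}]\label{main1}\
\begin{enumerate}
\item There is a semisimple Hopf algebra of dimension $32$ that is not Morita equivalent to any quantum permutation algebra.
\smallskip
\item Every semisimple Hopf algebra of dimension less than $32$ is Morita equivalent to a quantum permutation algebra.
\end{enumerate}
\end{theorem}

The second result shows that the failure can be arbitrarily large, and that it also occurs in odd dimension.

\begin{theorem}[Theorem~\ref{thm-family}]\label{main2}
Let $q$ be a prime and let $p$ be an odd prime with $p\equiv-1 \pmod q$. There is a semisimple Hopf algebra of dimension $p^8q^2$ such that $q$ divides $\dim H/\dim H_{\qp}$ for every Hopf algebra $H$ Morita equivalent to it.
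\end{theorem}

The proofs take place in the category $\vect_G^\omega$ of $G$-graded vector spaces with associator $\omega$. By Ostrik's classification \cite{ostrik-dd}, the Hopf algebras in its Morita class come from factorizations of $G$ into two subgroups on which $\omega$ is trivial. We show that a coaction on $\kk^n$ gives a third such subgroup, which must inherit the factorization in every relative position (Proposition~\ref{envelope}). We then choose $\omega$ to be trivial on so few subgroups that this condition can be analyzed for all factorizations at once.

\medbreak The device of excluding subgroups by restricting $\omega$ to cyclic subgroups was used in \cite{mmnvw} to count Galois objects in dimensions $p^3$ and $pq^2$. Envelopes of abelian extensions were first studied in \cite{bbn}, by Hopf-algebraic methods.

\medbreak Section~\ref{s-gt} collects what we need about group-theoretical fusion categories, and Section~\ref{s-env} describes the envelope in these terms. The two parts of Theorem~\ref{main1} are proved in Sections~\ref{s-32} and~\ref{s-small}. Section~\ref{s-family} contains the proof of Theorem~\ref{main2}.

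\section{Group-theoretical fusion categories}\label{s-gt}

In this section we fix a group $G$ and a class $\omega\in H^3(G,\kk^\times)$, and put $\C=\vect_G^\omega$. The categorical facts are taken from \cite{ostrik, ostrik-dd}; see also \cite[Sections~7.12 and~9.7]{egno}.

\subsection{Bimodule categories}\label{ss-bimod}
A subgroup $K$ of $G$ is \emph{$\omega$-trivial} if $\omega|_K$ is the trivial class. This property passes to subgroups and to conjugates. A trivialization $\psi$ of $\omega|_K$ makes the twisted group algebra $\kk_\psi K$ an indecomposable semisimple algebra in $\C$.

Given such pairs $(K_i,\psi_i)$, we write
$$A_i=\kk_{\psi_i}K_i,\qquad \B_{ij}={}_{A_i}\C_{A_j}.$$
For $X\in\B_{ij}$, we denote by $\dim X$ the dimension of the underlying $G$-graded vector space and by $\supp X$ the set of its degrees. We shall use the following facts.

\begin{enumerate}
\item[(B1)] Every fusion category Morita equivalent to $\C$ is equivalent to some $\B_{11}$, and $\B_{11}$ has Frobenius--Perron dimension $|G|$. Every indecomposable semisimple left $\B_{11}$-module category is equivalent to $\B_{12}$ for some pair $(K_2,\psi_2)$.
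\smallskip
\item[(B2)] The support of a simple object $X\in\B_{ij}$ is a double coset $K_igK_j$. The simple objects with this support correspond to the irreducible representations of a twisted group algebra of $K_i\cap gK_jg^{-1}$. If $d(X)$ is the degree of the representation attached to $X$, then $\dim X=d(X)\,|K_igK_j|$.
\smallskip
\item[(B3)] One-sided $A_j$-modules in $\C$ are free, and the simple ones are indexed by the cosets of $K_j$. Hence, for $X\in\B_{ij}$ and $Y\in\B_{jk}$,
$$\dim(X\otimes_{A_j}Y)=\frac{\dim X\,\dim Y}{|K_j|},\qquad \supp(X\otimes_{A_j}Y)=\supp X\cdot\supp Y.$$
\end{enumerate}

\subsection{Fiber functors}
Suppose that $H$ is a Hopf algebra with $\M^H\cong\B_{11}$. The forgetful functor makes $\vect$ a left $\M^H$-module category. By (B1), this module category is equivalent to some $\B_{12}$, which then has a single simple object. In this situation we say that $H$ is \emph{attached to} $(K_1,K_2)$.

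Conversely, if $\B_{12}$ has a single simple object, then Tannakian reconstruction produces a semisimple Hopf algebra attached to $(K_1,K_2)$. Together with (B2), this gives the following form of Ostrik's classification of fiber functors.

\begin{proposition}[\cite{ostrik-dd}]\label{fiber}\
\begin{enumerate}
\item Every Hopf algebra $H$ such that $\M^H$ is Morita equivalent to $\C$ is attached to a pair $(K_1,K_2)$ of $\omega$-trivial subgroups for which $G=K_1K_2$ and $|K_1\cap K_2|$ is a square.
\smallskip
\item If $K_1,K_2$ are $\omega$-trivial, $G=K_1K_2$ and $K_1\cap K_2=1$, then there is a semisimple Hopf algebra of dimension $|G|$ attached to $(K_1,K_2)$. \qed
\end{enumerate}
\end{proposition}

A factorization with $K_1\cap K_2=1$ is called \emph{exact}. In that case $K_1\cap gK_2g^{-1}=1$ for all $g\in G$, as one sees by writing $g=k_1k_2$ with $k_i\in K_i$. The corresponding Hopf algebras are abelian extensions; see \cite{natale-gt}.

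\subsection{Restrictions of $3$-cocycles}
Fix an isomorphism between $\mathbb Q/\Z$ and the group of roots of unity in $\kk$. It identifies $H^3(G,\kk^\times)$ with $H^4(G,\Z)$, compatibly with restriction. If $G$ is cyclic of order $n$ and $\eta$ generates $H^2(G,\Z)$, then $\eta^2$ generates $H^4(G,\Z)\cong\Z_n$.

\begin{lemma}\label{res}\
\begin{enumerate}
\item If the index of $K$ in $G$ is prime to $p$, then restriction to $K$ is injective on the $p$-primary part of $H^4(G,\Z)$.
\item A Klein four-subgroup of $G$ is $\omega$-trivial if its three subgroups of order $2$ are $\omega$-trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the usual transfer argument \cite[Chapter~III]{brown}. For (2), the group $H^4(\Z_2\times\Z_2,\Z)\cong\Z_2^3$ has basis $x^2,xy,y^2$, where $x,y$ is a basis of $H^2(\Z_2\times\Z_2,\Z)$. Restriction to a subgroup of order $2$ evaluates such a quadratic form at a nonzero vector of $\F_2^2$. The three values determine the form.
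\end{proof}

\section{Quantum permutation algebras and fiber functors}\label{s-env}

Let $G=K_1K_2$ be an exact factorization into $\omega$-trivial subgroups, and let $H$ be attached to $(K_1,K_2)$. We identify $\M^H$ with $\B_{11}$. By (B2), the unique simple object $M$ of $\B_{12}$ has $\dim M=|G|$.

\medbreak Consider a third pair $(K_3,\psi_3)$ and a simple object $X\in\B_{13}$. Its internal endomorphism algebra is
$$R_X=X\otimes_{A_3}X^\vee,$$
where $X^\vee\in\B_{31}$ is the dual bimodule. Thus $R_X$ is an $H$-comodule algebra. We first compute its underlying algebra.

\begin{lemma}\label{algebra}
Let $\supp X=K_1hK_3$ and put $K=hK_3h^{-1}$. Then $\supp R_X=K_1KK_1$. As an algebra, $R_X$ is a product of matrix algebras indexed by the simple objects $Y$ of $\B_{32}$. If $\supp Y=K_3h^{-1}gK_2$, the matrix algebra indexed by $Y$ has size
\begin{equation}\label{size}
d(X)\,d(Y)\,\frac{|K|}{|K\cap K_1|\;|K\cap gK_2g^{-1}|}.
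\end{equation}
\end{lemma}

\begin{proof}
The statement on supports follows from (B3), since $\supp X^\vee=K_3h^{-1}K_1$.

The functor $X\otimes_{A_3}-\colon\B_{32}\to\B_{12}$ is exact, and it is faithful by (B3). Its left adjoint is $X^\vee\otimes_{A_1}-$, and the associated monad is $R_X\otimes_{A_1}-$. By the Barr--Beck theorem, the functor identifies $\B_{32}$ with the category of left $R_X$-modules in $\B_{12}$.

Now $\B_{12}$ is the module category $\vect$ defined by the forgetful functor of $\M^H$. So the left $R_X$-modules in $\B_{12}$ are the ordinary left modules over the algebra $R_X$. Hence $R_X$ is semisimple, and its simple modules correspond to the simple objects $Y$ of $\B_{32}$. The dimension of the module attached to $Y$ is the multiplicity of $M$ in $X\otimes_{A_3}Y$. By (B2) and (B3), this multiplicity equals
$$\frac{1}{|G|\,|K|}\cdot\frac{d(X)\,|K_1|\,|K|}{|K\cap K_1|}\cdot\frac{d(Y)\,|K|\,|K_2|}{|K\cap gK_2g^{-1}|}.$$
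Since $|G|=|K_1|\,|K_2|$, this is \eqref{size}.
\end{proof}

\begin{lemma}\label{all}
Every $H$-comodule algebra $R$ with underlying algebra $\kk^n$ is a product of comodule algebras of the form $R_X$.
\end{lemma}

\begin{proof}
The subalgebra $R^{\operatorname{co}H}$ is spanned by orthogonal idempotents, and these split $R$ into a product of comodule algebras. So we may assume that $R^{\operatorname{co}H}=\kk$.

The category of right $R$-modules in $\M^H$ is a category of modules over a smash product of the semisimple algebra $R$ with the semisimple Hopf algebra $H^*$. It is therefore semisimple \cite[Theorem~7.4.2]{montgomery}. The object $R$ has endomorphism algebra $R^{\operatorname{co}H}=\kk$, so it is simple. It also generates this $\M^H$-module category, which is thus indecomposable.

By (B1), the module category is equivalent to some $\B_{13}$, and $R$ corresponds to a simple object $X$. The algebra $R$ is the internal endomorphism algebra of the module $R$. Hence $R\cong R_X$.
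\end{proof}

\begin{definition}
A subgroup $K$ of $G$ is \emph{balanced} with respect to $(K_1,K_2)$ if it is $\omega$-trivial and
\begin{equation}\label{balanced}
K=(K\cap K_1)\,(K\cap gK_2g^{-1})\quad\text{for all }g\in G.
\end{equation}
\end{definition}

The two factors in \eqref{balanced} intersect trivially. So the fraction in \eqref{size} is always at least $1$, and it equals $1$ for all $g$ exactly when \eqref{balanced} holds. We can now describe the envelope.

\begin{proposition}\label{envelope}
There is a subgroup $G_H$ of $G$, containing $K_1$, such that the $H_{\qp}$-comodules are the objects of $\B_{11}$ with support in $G_H$. In particular, $\dim H_{\qp}=|G_H|$. Moreover:
\begin{enumerate}
\item $G_H$ is contained in the subgroup generated by $K_1$ and the balanced subgroups.
\smallskip
\item $G_H$ contains every balanced subgroup $K$ for which $K\cap K_1$ and all the groups $K\cap gK_2g^{-1}$ are cyclic.
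\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{all}, the category $\E=\M^{H_{\qp}}$ is the fusion subcategory of $\B_{11}$ generated by those $R_X$ that are commutative. Let $G_H$ be the union of the supports of the objects of $\E$. By (B3), it is a subgroup containing $K_1$.

If $R_X$ is commutative, then all the numbers \eqref{size} equal $1$. Hence the group $K$ of Lemma~\ref{algebra} is balanced. Since $\supp R_X=K_1KK_1$, this proves (1).

Next let $K$ be as in (2). Take $K_3=K$, with any trivialization, and let $X$ be a simple object with support $K_1K$. Twisted group algebras of cyclic groups are commutative, so $d(X)=1$ and $d(Y)=1$ for every simple $Y\in\B_{32}$. By Lemma~\ref{algebra}, $R_X$ is commutative. Hence $K\subseteq G_H$, which proves (2).

The last argument applies to $K=1$ and shows that $\E$ contains the free bimodule $A_1\otimes A_1$. Let $V\in\E$ be simple, and let $V'\in\B_{11}$ be a simple object with the same support. Then $\E$ contains $(A_1\otimes A_1)\otimes_{A_1}V\cong A_1\otimes V$, and by (B3)
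$$\Hom_{\B_{11}}(A_1\otimes V,V')\cong\Hom_{\C_{A_1}}(V,V')\neq0.$$
So $V'\in\E$. Thus $\E$ consists of all objects with support in $G_H$. In other words, it is the category of $A_1$-bimodules in $\vect_{G_H}^\omega$, which has Frobenius--Perron dimension $|G_H|$.
\end{proof}

As a first consequence, we recover the result of \cite{bbn} on central abelian extensions.

\begin{corollary}\label{normal}
If $K_2$ is normal in $G$, then $H$ is a quantum permutation algebra.
\end{corollary}

\begin{proof}
Every cyclic subgroup of $K_2$ satisfies the hypothesis of Proposition~\ref{envelope}(2). Hence $G_H=G$.
\end{proof}

\section{Semisimple Hopf algebras of dimension $32$}\label{s-32}

In this section we construct the smallest counterexample. Let $N\subset\F_2^4$ be the group of vectors of even weight, and let $a$ be the cyclic shift of the coordinates. Put
$$G=N\rtimes\langle a\rangle,\qquad c=(1,1,1,1),\qquad v=(1,1,0,0),\qquad u=v+a(v)=(1,0,1,0).$$
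The group $G$ has order $32$ and is generated by $a$ and $v$. The element $c=u+a(u)$ is a central commutator. Every element of $N$ outside $\langle c\rangle$ has weight $2$.

\medbreak Let $\rho$ be the representation of $G$ on $\mathbb C^4$ in which $N$ changes the signs of the coordinates and $a$ permutes them cyclically. Let $\chi$ be a faithful character of $G/N\cong\Z_4$. Using Chern classes, we define
\begin{equation}\label{omega32}
\omega=c_2(\rho)+c_1(\chi)^2\in H^4(G,\Z).
\end{equation}

\begin{lemma}\label{res32}\
\begin{enumerate}
\item If $K$ is $\omega$-trivial, then $K\cap N\subseteq\langle c\rangle$.
\item Every $f\in Na$ has order $4$, and the subgroup $\langle f,c\rangle\cong\Z_4\times\Z_2$ is $\omega$-trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $n\in N$ have weight $2$. Then $\rho(n)$ has eigenvalues $1,1,-1,-1$, and $\chi(n)=1$. So $\omega|_{\langle n\rangle}$ is the square of the generator of $H^2(\langle n\rangle,\Z)$, which is nonzero.

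\smallskip
(2) Write $f=na$ with $n\in N$. Then $f^4=n+a(n)+a^2(n)+a^3(n)$, which vanishes because $n$ has even weight. As $f$ permutes the four coordinate lines cyclically, $\rho$ restricts to the regular representation of $\langle f\rangle$. Also $\rho(c)=-1$.

Let $\eta\in H^2(\langle f,c\rangle,\Z)$ be the restriction of $c_1(\chi)$. Let $\varepsilon$ be the first Chern class of the character given by $f\mapsto1$, $c\mapsto-1$. The restriction of $\rho$ is then a sum of four characters with first Chern classes $\varepsilon+j\eta$, $0\le j\le3$. Since $2\varepsilon=0$ and $4\eta=0$, we obtain
$$c_2(\rho)|_{\langle f,c\rangle}=\sum_{0\le i<j\le3}(\varepsilon+i\eta)(\varepsilon+j\eta)=6\varepsilon^2+18\varepsilon\eta+11\eta^2=-\eta^2.$$
Hence $\omega$ restricts to zero on $\langle f,c\rangle$.
\end{proof}

The only involution of $\langle va\rangle$ is $(va)^2=ua^2$, and it does not lie in $\langle a,c\rangle$. So $G=\langle a,c\rangle\,\langle va\rangle$ is an exact factorization into $\omega$-trivial subgroups. By Proposition~\ref{fiber}(2), there is a semisimple Hopf algebra $H_{32}$ of dimension $32$ attached to it.

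\begin{theorem}\label{thm-32}
If $H$ is Morita equivalent to $H_{32}$, then $\dim H_{\qp}=16$. In particular, $H$ is not a quantum permutation algebra.
\end{theorem}

\begin{proof}
By Proposition~\ref{fiber}(1), $H$ is attached to a pair $(K_1,K_2)$ of $\omega$-trivial subgroups of $G$. Lemma~\ref{res32}(1) gives $|K_i|\le8$, so
$$32\,|K_1\cap K_2|=|K_1|\,|K_2|\le64.$$
As $|K_1\cap K_2|$ is a square, the factorization is exact, and the factors have orders $8$ and $4$. The larger factor contains $c$ and maps onto $G/N$. The smaller one does not contain $c$, so it meets $N$ trivially and also maps onto $G/N$. In either order, therefore,
$$K_2=\langle f\rangle\quad\text{or}\quad K_2=\langle f,c\rangle,\qquad\text{for some }f\in Na.$$

Let $\Phi$ be the Frattini subgroup of $G$. It contains all squares and commutators, in particular $f^2$ and $c$. It has index $4$, because $G$ is noncyclic and generated by two elements. The subgroup $K_1$ is proper and maps onto $G/N$, so $G_1=K_1\Phi$ has index $2$ in $G$.

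\medbreak We claim that every balanced subgroup $K$ lies in $G_1$. Suppose not. By \eqref{balanced}, for every $g\in G$ the group $K\cap gK_2g^{-1}$ contains an element outside $G_1$, hence outside $\Phi$. Such an element has the form $gf^{\pm1}g^{-1}c^e$. Thus the group $K\langle c\rangle$ contains every conjugate of $f$, and so it contains
$$vfv^{-1}f^{-1}=v+a(v)=u.$$
Then $K$ contains $u$ or $u+c$. Both have weight $2$, contradicting Lemma~\ref{res32}(1). This proves the claim.

\medbreak By Proposition~\ref{envelope}(1), $G_H\subseteq G_1$. So $H_{\qp}$ lies in the Hopf subalgebra of dimension $16$ whose comodules are the objects with support in $G_1$. That Hopf subalgebra is a quantum permutation algebra by Proposition~\ref{known}(2), so it equals $H_{\qp}$.
\end{proof}

\section{Semisimple Hopf algebras of dimension less than $32$}\label{s-small}

We now show that there is no smaller counterexample. We use Natale's theorem that every semisimple Hopf algebra of dimension less than $36$ is group-theoretical, that is, its comodule category is Morita equivalent to some $\vect_G^\omega$ \cite[Theorem~6.3]{natale-ty}. One case in dimension $24$ needs a separate argument.

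\begin{lemma}\label{24}
Let $G=LF$ be an exact factorization into $\omega$-trivial subgroups, with $|L|=4$ and $|F|=6$. Then there is a quantum permutation algebra $H$ such that $\M^H$ is Morita equivalent to $\vect_G^\omega$.
\end{lemma}

\begin{proof}
Let $T$ be the subgroup of order $3$ of $F$.

\medbreak\underline{Case 1: $T$ is normal in $G$.} Let $H$ be attached to $(L,F)$, and let $P$ be a Sylow $2$-subgroup of $G$ containing $L$. Then $P\cap F=\langle f\rangle$ has order $2$, and the conjugates of $F$ are the groups $T\langle xfx^{-1}\rangle$ with $x\in L$. If $f$ is central in $P$, then $F$ is normal and Corollary~\ref{normal} applies.

Otherwise $P$ is nonabelian of order $8$. Its commutator subgroup $\langle z\rangle$ is central of order $2$ and lies in $L$. The $L$-conjugates of $f$ are $f$ and $fz$. So each involution of the Klein four-group $K=\langle f,z\rangle$ is conjugate into $L$ or $F$, and $K$ is $\omega$-trivial by Lemma~\ref{res}(2).

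We have $K\cap L=\langle z\rangle$, and $K$ meets each conjugate of $F$ in $\langle f\rangle$ or $\langle fz\rangle$. Thus $K$ satisfies the hypothesis of Proposition~\ref{envelope}(2). So does $T$, which lies in every conjugate of $F$. Hence $G_H$ contains $L$, $T$ and $f$, and therefore $G_H=G$.

\medbreak\underline{Case 2: $T$ is not normal in $G$.} The groups of order $24$ with no normal Sylow $3$-subgroup are $S_4$, $\Z_2\times A_4$ and $\operatorname{SL}_2(\F_3)$. The last has only one involution, which would lie in $L\cap F$, so it is excluded.

In the other two groups, let $V$ be the Klein four-subgroup of $A_4$. It is normal in $G$, and $T$ permutes its involutions transitively. The $2$-group $VL$ has order at most $8$, so $V\cap L\neq1$. Hence every involution of $V$ is conjugate into $L$, and $V$ is $\omega$-trivial by Lemma~\ref{res}(2).

The group $V\cap F$ is normalized by $T$ and has order at most $2$, so it is trivial. Thus $G=FV$ is an exact factorization into $\omega$-trivial subgroups. By Corollary~\ref{normal}, a Hopf algebra attached to $(F,V)$ is a quantum permutation algebra.
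\end{proof}

\begin{theorem}\label{thm-small}
Every semisimple Hopf algebra $H$ of dimension less than $32$ is Morita equivalent to a quantum permutation algebra.
\end{theorem}

\begin{proof}
By Proposition~\ref{known}(2), we may assume that $24\le\dim H\le31$. By Natale's theorem and Proposition~\ref{fiber}(1), $H$ is attached to a pair $(K_1,K_2)$ for some $(G,\omega)$ with $|G|=\dim H$. If $\omega$ is trivial, then $H$ is Morita equivalent to the quantum permutation algebra $\kk^G$.

Otherwise the $p$-primary part of $\omega$ is nonzero for some prime $p$. By Lemma~\ref{res}(1), $p$ divides both $[G:K_1]$ and $[G:K_2]$. Now
$$|G|=|K_1\cap K_2|\,[G:K_1]\,[G:K_2],$$
and $|K_1\cap K_2|$ is a square. If this square were not $1$, then $|G|$ would be divisible by $16$ or at least $36$. So the factorization is exact, and $p$ divides both $|K_1|$ and $|K_2|$. Up to order, the pair $(|K_1|,|K_2|)$ is one of
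$$(2,12),\quad(5,5),\quad(3,9),\quad(2,14),\quad(4,6).$$

In the first four cases one factor is normal, since its index is the least prime dividing $|G|$. Taking that factor as the second member of the pair, Corollary~\ref{normal} gives a quantum permutation algebra Morita equivalent to $H$. The last case is Lemma~\ref{24}.
\end{proof}

\section{Semisimple Hopf algebras of dimension $p^8q^2$}\label{s-family}

Let $q$ be a prime and let $p$ be an odd prime with $p\equiv-1\pmod q$. Fix $\zeta\in\F_{p^2}^\times$ of order $q$, so that $\zeta^{p+1}=1$. Regard $V=(\F_{p^2})^4$ as an $8$-dimensional vector space over $\F_p$, with coordinates $z_{ij}\in\F_{p^2}$, $i,j\in\{0,1\}$. It carries the nondegenerate quadratic form
$$\mathfrak q(z)=\sum_{i,j}(-1)^{i+j}z_{ij}^{\,p+1}.$$
The group $Q=\langle s,t\rangle\cong\Z_q\times\Z_q$ acts on $V$ by the isometries
$$(sz)_{ij}=\zeta^iz_{ij},\qquad(tz)_{ij}=\zeta^jz_{ij}.$$
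We call a subspace \emph{isotropic} if $\mathfrak q$ vanishes identically on it.

\begin{lemma}\label{aniso}
The only $Q$-stable isotropic subspace of $V$ is $0$.
\end{lemma}

\begin{proof}
On each of the four coordinate subspaces, all irreducible constituents have the same kernel in $Q$. These kernels are $Q$, $\langle s\rangle$, $\langle t\rangle$ and $\langle st^{-1}\rangle$, which are pairwise distinct. Hence a $Q$-stable subspace is the sum of its intersections with the coordinate subspaces. On each of these, $\mathfrak q$ is plus or minus the norm of $\F_{p^2}$, which vanishes only at $0$.
\end{proof}

Put $G=V\rtimes Q$. The identification $V^*\cong H^2(V,\Z)$ and the cup product turn $\mathfrak q\in\operatorname{Sym}^2V^*$ into a $Q$-invariant class in $H^4(V,\Z)$. Since $V$ is a normal Sylow $p$-subgroup, this class extends uniquely to a $p$-primary class $\omega\in H^4(G,\Z)$ \cite[Chapter~III]{brown}.

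\begin{lemma}\label{res-family}
A subgroup $K$ of $G$ is $\omega$-trivial if and only if $K\cap V$ is isotropic.
\end{lemma}

\begin{proof}
For $0\neq z\in V$, the restriction of $\omega$ to $\langle z\rangle$ is $\mathfrak q(z)$ times a generator of $H^4(\langle z\rangle,\Z)$. So the condition is necessary. Conversely, if $K\cap V$ is isotropic, then $\omega$ vanishes on $K\cap V$. It then vanishes on $K$, by Lemma~\ref{res}(1).
\end{proof}

Consider the $4$-dimensional isotropic subspaces
$$V_s=\{z:\ z_{01}=z_{00},\ z_{11}=z_{10}\},\qquad V_t=\{z:\ z_{10}=z_{00},\ z_{11}=\zeta z_{01}\}.$$
They are stable under $s$ and $t$, respectively, and $V_s\cap V_t=0$ because $\zeta\ne1$. So $G=(V_s\rtimes\langle s\rangle)(V_t\rtimes\langle t\rangle)$ is an exact factorization into $\omega$-trivial subgroups. Let $H_{p,q}$ be a Hopf algebra attached to it. Its dimension is $p^8q^2$.

\begin{theorem}\label{thm-family}
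If $H$ is Morita equivalent to $H_{p,q}$, then $q$ divides $\dim H/\dim H_{\qp}$.
\end{theorem}

\begin{proof}
Let $H$ be attached to $(K_1,K_2)$. Put $V_i=K_i\cap V$, and let $Q_i$ be the image of $K_i$ in $Q$.

Comparing $p$-parts in $|G|\,|K_1\cap K_2|=|K_1|\,|K_2|$ shows that $V=V_1+V_2$. Both summands are isotropic, so both have dimension $4$ and the sum is direct. Since $V_i$ is $Q_i$-stable, Lemma~\ref{aniso} gives $Q_i\neq Q$. As $Q=Q_1Q_2$, the $Q_i$ are distinct subgroups of order $q$. In particular, the factorization $G=K_1K_2$ is exact.

The subgroup $G_1=VK_1$ has index $q$ in $G$. By Proposition~\ref{envelope}, it is enough to show that every balanced subgroup lies in $G_1$. Being balanced depends only on the conjugacy class of $K_2$. So, by Sylow's theorem, we may assume that $K_2=V_2\rtimes Q_2$.

Let $\tau$ generate $Q_2$. It has order prime to $p$, so $V$ is the orthogonal direct sum of the $Q$-stable subspaces
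$$V^+=\ker(1-\tau),\qquad V^-=(1-\tau)V.$$

\medbreak Suppose that $K$ is balanced and $K\not\subseteq G_1$. The subspace $W=K\cap V$ is isotropic. By \eqref{balanced}, each group $K\cap gK_2g^{-1}$ is not contained in $V$, so it has an element lying over $\tau$. In particular, $W$ is $\tau$-stable.

Take $g=zb$ with $z\in V$ and $b\in Q$. The elements of $gK_2g^{-1}$ over $\tau$ are the elements $(w+z-\tau z)\tau$ with $w\in bV_2$. Dividing one that lies in $K$ by the corresponding one for $z=0$, we find that $z-\tau z\in W+bV_2$. Hence
\begin{equation}\label{cover}
V^-=(W\cap V^-)+(bV_2\cap V^-)\quad\text{for all }b\in Q.
\end{equation}
The two summands are isotropic in the nondegenerate space $V^-$, so they meet trivially. As $W\cap bV_2$ is $\tau$-stable, it follows that $W\cap bV_2\subseteq V^+$.

On the other hand, comparing $p$-parts of orders in \eqref{balanced} gives
\begin{equation}\label{split}
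W=(W\cap V_1)\oplus(W\cap bV_2)\quad\text{for all }b\in Q.
\end{equation}

\medbreak We now apply Lemma~\ref{aniso} four times.
\begin{enumerate}
\item[(i)] The subspace $V_1\cap V^+$ is stable under $Q_1$ and $\tau$, so it is $0$. By \eqref{split}, $W\cap V^+=W\cap bV_2$ for every $b\in Q$.
\smallskip
\item[(ii)] Thus $W\cap V^+$ lies in the $Q$-stable isotropic subspace $\bigcap_{b}bV_2$, so it is $0$. By \eqref{split}, $W\subseteq V_1$.
\smallskip
\item[(iii)] The subspace $\sum_{b\in Q_1}bW$ of $V_1$ is $Q$-stable, so $W=0$.
\smallskip
\item[(iv)] By \eqref{cover}, the $Q$-stable subspace $V^-$ now lies in $V_2$, so $V^-=0$.
\end{enumerate}
Thus $\tau$ acts trivially on $V$. This is impossible, because $Q$ acts faithfully. The theorem follows.
\end{proof}

\begin{remark}
By Dirichlet's theorem, a suitable $p$ exists for every prime $q$. Hence the least index of an envelope within a Morita class can be arbitrarily large. The envelopes in our examples are nevertheless nontrivial, since $G_H\supseteq K_1$. We do not know whether there is a Morita class of dimension greater than $1$ in which every Hopf algebra $H$ has $H_{\qp}=\kk$.
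\end{remark}

\end{document}
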